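\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Pol}{\mathrm P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
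\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The cone of soliton weights of a Fano manifold is polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Lahdili and Legendre asked for a description of the set of weight functions $v$ for which a smooth Fano manifold $X$ admits a $v$-soliton, and showed that it is an open convex cone. We prove that this cone is polyhedral. Unless it is empty, it is cut out by the weighted Futaki invariants of finitely many special test configurations, which do not depend on $v$. Moreover, only finitely many cones occur in each dimension. The main step is a boundedness theorem for weighted semistable degenerations, uniform over all positive weights. As an application, the Sasaki--Reeb fields of the canonical cone which carry a transversal K\"ahler--Ricci soliton form a set with finitely many connected components.
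\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano manifold of dimension $n$, let $\T\subset{\rm Aut}(X)$ be a maximal compact torus, and let $\Pol_X$ be the canonical momentum polytope. Given a smooth function $v>0$ on $\Pol_X$, a \emph{$v$-soliton} is a $\T$-invariant K\"ahler metric $\omega\in2\pi c_1(X)$ whose momentum map $\mu_\omega$ satisfies
\[ {\rm Ric}(\omega)-\omega=\tfrac12\,dd^c\log v(\mu_\omega). \]
This equation goes back to Mabuchi \cite{Mab} and Berman--Witt Nystr\"om \cite{BN}. For suitable $v$ it describes K\"ahler--Einstein metrics, K\"ahler--Ricci solitons, Calabi--Yau cone metrics on $K_X^\times$ \cite{AJL}, and transversal K\"ahler--Ricci solitons on $K_X^\times$ \cite{ALL}. A solution can exist only if $v$ lies in
\[ \cF(X):=\Big\{v\in C^\infty_{>0}(\Pol_X)\ \Big|\ \int_{\Pol_X}x\,v(x)\,d\mu_{\rm DH}=0\Big\}. \]
The weighted Yau--Tian--Donaldson correspondence \cite{HL,BLXZ,Li} characterizes existence by further inequalities, one for each special test configuration of $X$. In general there are infinitely many of them. This led Apostolov, Lahdili and Legendre to pose the following

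\begin{problem}\cite[Problem 1.1]{ALL}\label{problem}
Describe the set $\cS(X)\subset\cF(X)$ of weights $v$ for which $X$ admits a $v$-soliton.
\end{problem}

They proved that $\cS(X)$ is a convex cone, open in $\cF(X)$ for the $C^0$-topology. More is known for particular classes of manifolds. One has $\cS(X)=\cF(X)$ for toric manifolds \cite{HL} and for certain threefolds \cite{Wang}, whereas the inclusion is strict for quadrics \cite{Del24}. For spherical manifolds, and for torus actions of complexity one, the equivariant special test configurations can be listed \cite{Del20,IS}. No such list exists in general. Indeed, the special degenerations of a fixed Fano manifold need not even form a bounded family \cite[\S6]{LXZ}.

Our main result determines the shape of $\cS(X)$ for every Fano manifold.

\begin{thm}\label{thm:main}
Let $X$ be a smooth Fano manifold with $\cS(X)\ne\emptyset$. There are finitely many $\T$-equivariant special test configurations $\cX_1,\dots,\cX_l$ of $X$, $l\ge0$, such that
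\[ \cS(X)=\big\{v\in\cF(X)\ \big|\ {\rm Fut}_v(\cX_i)>0,\ i=1,\dots,l\big\}. \]
Here ${\rm Fut}_v(\cX_i)=\int_{\Pol_X}b_i(x)v(x)\,dx$, where $b_i$ is piecewise polynomial of degree at most $n+1-\dim\T$ on a finite polyhedral subdivision of $\Pol_X$.
\end{thm}

Thus the solvability of the soliton equation depends on $v$ only through finitely many integrals, and through these by linear conditions. The theorem does not decide whether $\cS(X)$ is empty, and our proof gives no effective bound on $l$. The number $l$ can be arbitrarily large (Remark~\ref{r:many}), but it is bounded in each dimension:

\begin{thm}\label{thm:dim}
For each $n$, only finitely many pairs $(\Pol_X,\cS(X))$ arise from smooth Fano $n$-folds, up to isomorphisms of the weight lattice.
\end{thm}

\bigskip
Both theorems follow from a boundedness statement for the degenerations which appear on the boundary of $\cS(X)$.

\begin{thm}\label{thm:bounded}
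Let $X$ be a smooth Fano manifold. Consider all $\T$-equivariant special test configurations $\cX$ for which there is some $v\in\cF(X)$ such that $X$ is $v$-weighted K-semistable and ${\rm Fut}_v(\cX)=0$. Their central fibres form a bounded family.
\end{thm}

If $\sup v/\inf v$ stays bounded, the central fibres have $\alpha$-invariant bounded below, and Jiang's theorem \cite{Jiang} applies. The difficulty is that $v\,d\mu_{\rm DH}$ may concentrate near $\partial\Pol_X$, on several faces and at unrelated rates.

The closest earlier results concern wall crossing for pairs $(X,\sum c_iD_i)$, where finitely many coefficients take the place of $v$. Finiteness of the walls was proved in \cite{ADL,Zhou} for a boundary proportional to $-K_X$. For general boundaries, Liu--Zhou \cite{LZ} showed that a bounded family has finitely many K-semistable domains, and that these are semi-algebraic if the volumes are bounded below. The concentration of $v$ near $\partial\Pol_X$ is the analogue of the collapsing which that assumption excludes.

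Theorem~\ref{thm:bounded} is proved as follows. Suppose that $Y_k$ are central fibres with $\alpha(Y_k)\to0$. Call a face of $\Pol_X$ \emph{good} if the plurianticanonical sections of $Y_k$ with normalized weight in that face have uniformly bounded singularities. We first show that, over a good face, the sections transverse to the face do not lose rank as $k\to\infty$. This uses Xu's simultaneous degeneration along several lc places \cite{Xu,XZ}, together with the link between $\alpha$-invariants and complements found in \cite{LXZ}. We deduce a Lipschitz-type estimate for vanishing orders near the good faces. It allows us to discard the mass of $v$ on the good faces and to rescale what remains, however small. Semistability then produces one more good face, which is a contradiction.

\bigskip
Finally, we give an application to Sasaki geometry. The normalized Sasaki--Reeb fields of $K_X^\times$ are parametrized by the open dual polytope $\mathring\Pol_X^*$. Those which carry a transversal K\"ahler--Ricci soliton form an open subset, by a theorem of Petrecca (see \cite[Theorem 1.3]{ALL}). We obtain a global statement.

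\begin{cor}\label{cor:sasaki}
The set of $\xi\in\mathring\Pol_X^*$ for which $K_X^\times$ admits a compatible, torus invariant, transversal K\"ahler--Ricci soliton is definable in the real exponential field. In particular, it has finitely many connected components.
\end{cor}

\bigskip
Section~\ref{s:prelim} collects what we need on $\beta$-invariants and complements. Section~\ref{s:rank} introduces the good faces and proves the rank estimate. Theorem~\ref{thm:bounded} is proved in Section~\ref{s:bounded}, and the remaining results in Section~\ref{s:poly}. Appendix~\ref{a:count} contains three lemmas on counting sections.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and the weighted $\beta$-invariant}
Put $T=\T_\C$, $r=\dim T$, $d=n-r$ and $\Pol=\Pol_X$. If $d=0$, all equivariant special test configurations are products, so we assume $d\ge1$. The anticanonical ring is graded by degree and weight:
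\[ R=\bigoplus_{m\ge0}R_m=\bigoplus_{m\ge0}H^0(X,-mK_X)=\bigoplus_{u\in\Z\times\Z^r}R_u . \]
Let $\Pi$ be the cone spanned by the $u$ with $R_u\ne0$. We identify $\Pol$ with the slice $m=1$ of $\Pi$, and write $u\le u'$ if $u'-u\in\Pi$. When we write $R_{mu}$ for a rational $u$, the integer $m$ is understood to be sufficiently divisible. If $u\le u'$ then $\dim R_{mu}\le\dim R_{mu'}$. We set
\[ \vol(u):=\lim_m m^{-d}\dim R_{mu}. \]
The same notation applies to the central fibre $Y$ of a $T$-equivariant special test configuration. This is a klt Fano variety with the same numbers $\dim R_u$.

A \emph{divisor over} $X$ or $Y$ is a $\Z$-valued divisorial valuation $E$. We denote by $A(E)$ its log discrepancy and by $E(s)$ the vanishing order of a section $s$. For $T$-invariant $E$ we use the weighted $\beta$-invariant (see \cite{HL} and \cite[\S6]{ALL})
\[ \beta_v(E)=A(E)\Vol_v(-K)-\int_0^\infty\Vol_v(-K-tE)\,dt=\Vol_v(-K)\big(A(E)-S_v(E)\big). \]
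Here $S_v(E)$ is the limit of the $v$-weighted mean of $E(s)/m$ over an eigenbasis of $R_m$ adapted to $E$. The map $\beta(E):v\mapsto\beta_v(E)$ is linear. We call $E$ \emph{special} if it is induced by a special test configuration $\cX$, and we normalize ${\rm Fut}_v(\cX)=\beta_v(E)$. We use the valuative form of weighted K-semistability, and put
\[ \cS^{ss}(X):=\{v\in\cF(X)\mid\beta_v(E)\ge0\text{ for all $T$-invariant }E\}. \]

\begin{thm}[{\cite[Theorems 1.7 and 5.18]{HL}, \cite{BLXZ}, \cite[Theorems 1.17 and 1.21]{Li}}]\label{thm:YTD}
We have $\cS(X)\subset\cS^{ss}(X)$. A weight $v\in\cF(X)$ lies in $\cS(X)$ if and only if $\beta_v(E)>0$ for every $T$-invariant special $E$ whose test configuration is not a product.
\end{thm}

Let $E$ be a $T$-invariant divisor over $X$ or $Y$. For rational $x\in\Pol$, let $\varphi_E^-(x)$ and $\varphi_E^+(x)$ be the infimum and the supremum of
\[ \frac{E(s)}m-A(E),\qquad 0\ne s\in R_{mx},\quad m>0. \]
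The function $\varphi^-_E\ge-A(E)$ is convex and $\varphi_E^+$ is concave. Both extend continuously to the interior of $\Pol$.

\begin{lemma}\label{l:slice}
If $\beta_v(E)\ge0$, then $\int_\Pol(\varphi_E^++d\cdot\varphi_E^-)\,v\,d\mu_{\rm DH}\le0$.
\end{lemma}
\begin{proof}
On a smooth projective equivariant model containing $E$, choose a $T$-fixed point of $E$ and eigencoordinates there, the first of which defines $E$. The resulting Okounkov body $\Delta$ maps affinely onto $\Pol$, with $d$-dimensional fibres $\Delta_x$. The number $S_v(E)-A(E)$ is the $v$-weighted mean of an affine function on $\Delta$, whose range on $\Delta_x$ is $[\varphi^-_E(x),\varphi^+_E(x)]$ for interior $x$; see \cite{LM}. The mean of an affine function on a $d$-dimensional convex body is at least $(\max+d\cdot\min)/(d+1)$.
\end{proof}

\subsection{Complements and degenerations}
A \emph{complement} of a klt log Fano pair $(Y,\Delta)$ is a $\Q$-divisor $\Gamma\ge\Delta$ such that $(Y,\Gamma)$ is lc and $K_Y+\Gamma\sim_\Q0$. It is an \emph{$N$-complement} if $N(K_Y+\Gamma)\sim0$.

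\begin{thm}[{\cite{Bir}, \cite[Theorem A.2]{BLX}}]\label{thm:compl}
There is an integer $N\ge2$, depending only on $\dim Y$ and the coefficients of $\Delta$, such that $(Y,\Delta)$ has an $N$-complement, and such that the following are equivalent for a divisor $E$ over $Y$:
\begin{enumerate}
\item $E$ is an lc place of a complement;
\item $E$ is an lc place of an $N$-complement;
\item $E$ is induced by an ample anticanonical test configuration $\cY$ with integral central fibre, for which $(\cY,\Delta_\cY+\cY_0)$ is lc.
\end{enumerate}
\end{thm}

We write $N_n$ for this integer when $\dim Y=n$ and $\Delta=0$. In that case $\cY_0={\rm Proj}\,\gr_ER$. If $E$ is special, $\gr_ER$ is the anticanonical ring of $\cY_0$, and so it is normal.

Let $\cY$ be as in (3), and let $\Gamma\sim_\Q-K_Y$ be effective. The log discrepancy function of $(\cY,\Gamma_\cY+\cY_0)$ is that of $(Y\times\C,\Gamma\times\C+Y\times0)$, minus $A_{Y,\Gamma}(E)$ times the order of the coordinate of $\C$. Hence
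\begin{equation}\label{e:lc}
(\cY,\Gamma_\cY+\cY_0)\text{ is lc}\iff\Gamma\text{ is a complement having $E$ as an lc place.}
\end{equation}

The next lemma says that an lc threshold can be bounded by testing only the lc places of one complement. The ACC theorem is used in a similar way in \cite{Zhou}.

\begin{lemma}\label{l:gap}
There is $t_0=t_0(n,N)>0$ with the following property. Let $\Gamma$ be an $N$-complement of a klt Fano $n$-fold $Y$, let $D\sim_\Q-K_Y$ be effective, and let $C\ge1$ be rational. If $E(D)\le CA(E)$ for all lc places $E$ of $(Y,\Gamma)$, then $\lct(Y;D)\ge t_0/C$.
\end{lemma}
\begin{proof}
Choose an effective $H\sim_\Q-K_Y$ containing no lc centre of $(Y,\Gamma)$, and put
\[ \Gamma_t=(1-t)\Gamma+t\big(C^{-1}D+(1-C^{-1})H\big). \]
On a common log resolution we see that $(Y,\Gamma_t)$ is lc for small $t>0$. Let $t\le1$ be maximal with this property. It suffices to bound $t$ from below.

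If $t<1$, then $t$ is rational and $\Gamma_t$ has an lc place $E$ which is not an lc place of $\Gamma$. Let $\cY$ be its test configuration. The divisor $\Gamma_\cY\sim_\Q-K_\cY$ is $\Q$-Cartier. By \eqref{e:lc},
\[ 1-t\le\lct(\cY,\cY_0;\Gamma_\cY)<1. \]
As $N\Gamma_\cY$ is integral, the ACC for lc thresholds \cite{HMX14} gives $t\ge t_0(n,N)$.
\end{proof}

Now let $\Gamma$ be a complement of $X$, and let $(E_k)_{k\in J}$ be finitely many $T$-invariant lc places of $\Gamma$. For $a\in\Z^J$ put $|a|=\sum a_k$ and $R_m^{\ge a}=\{s\in R_m\mid E_k(s)\ge a_k\ \forall k\in J\}$. Define
\[ \mathcal R=\bigoplus_{m,a}R_m^{\ge a}\,t^{-a},\qquad G^J=\mathcal R/(t_k)_{k\in J}. \]

\begin{lemma}\label{l:multi}
\begin{enumerate}
\item The ring $G^J$ is finitely generated and reduced. Each $R_u$ has a \emph{$J$-adapted} basis, that is, one such that every $R_u^{\ge a}$ is spanned by part of it.
\item Let $\mathfrak p$ be a minimal prime of $G^J$. There are a valuation $w$, trivial or an lc place of $\Gamma$, and a constant $c$, such that $\tilde w(s):=w(s)+cm$, $s\in R_m$, has the following properties. If $s\in R_m^{\ge a}$ and the class of $st^{-a}$ lies in $\mathfrak p$, then $\tilde w(s)>|a|$. If $\dv(s)$ is supported in $\Gamma$, then $\tilde w(s)=\sum_{k\in J}E_k(s)$.
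\end{enumerate}
\end{lemma}
\begin{proof}
After adding the degree valuation, the $E_k$ become lc places of the affine cone over $(X,\Gamma)$, centred at the vertex. By \cite[Theorem 3.5]{Xu} and the description of the family given after it, $\mathcal R$ is finitely generated and ${\rm Spec}\,\mathcal R\to\C^J$ is locally stable. In particular it is flat with reduced fibres. Flatness gives $\dim G^J_u=\dim R_u$, so a homogeneous basis of $G^J_u$ lifts to an adapted basis. This proves (1).

The divisor $\{t_k=0\}$ of ${\rm Spec}\,\mathcal R$ is prime, and its valuation restricts to $E_k$ on $\C(X)$. Let $\tilde\Gamma$ be the strict transform of $\Gamma$. Since the $E_k$ are lc places, the pair $({\rm Spec}\,\mathcal R,\tilde\Gamma+\sum\{t_k=0\})$ is crepant birational to the product of $(X,\Gamma)$ with a torus. So it is lc. Its local ring at $\mathfrak p$ is regular, with parameters $t_k$. Hence $\tilde\Gamma$ does not pass through $\mathfrak p$, and the order of vanishing at $\mathfrak p$ is a torus invariant lc place. Take for $\tilde w$ its restriction to $R$. The first property is clear. For the second, put $a_k=E_k(s)$. Then $st^{-a}$ vanishes only along $\tilde\Gamma$, so it is a unit at $\mathfrak p$.
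\end{proof}

\subsection{Critical divisors}

\begin{defn}
A $T$-invariant divisor $E$ over $X$ is \emph{critical} if it is an lc place of a complement and $\beta_v(E)=0$ for some $v\in\cS^{ss}(X)$.
\end{defn}

The non-trivial test configurations in Theorem~\ref{thm:bounded} are induced by critical divisors. The next lemma adapts standard arguments to arbitrary weights; compare \cite[Lemma 3.1]{LWX}.

\begin{lemma}\label{l:critical}
Let $E$ be critical for the weight $v$, with central fibre $Y$.
\begin{enumerate}
\item The divisor $E$ is special.
\item Let $N$ be a multiple of $N_n$, and let $\mathfrak b$ be the base ideal of $|-NK_Y|$. Every lc place $E'$ of $(Y,\mathfrak b^{1/N})$ is $T$-invariant and satisfies $\beta_v(E')\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $(\cX,\cX_0)$ has an lc place other than $\cX_0$. It is $T\times\C^*$-invariant. Normalize it to have value $1$ on the parameter $t$, and let $w\ne E$ be its restriction to $\C(X)$. For $s\in R_m$, the section $s\,t^{mA(E)-E(s)}$ of $-m(K_\cX+\cX_0)$ is regular. Therefore
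\[ w(s)-mA(w)\ge E(s)-mA(E). \]
The inequality is strict for some eigensection $s_0\in R_{m_0}$. On the subspaces $s_0^jR_{jm_0}\subset R_{2jm_0}$, which have positive density, the difference of the two sides grows linearly in $j$. Thus $\beta_v(w)<\beta_v(E)=0$, contradicting $v\in\cS^{ss}(X)$.

(2) The ideal $\mathfrak b$ is $T\times\C^*$-invariant, hence so are its lc places. Choose $\gamma\in R_N$ defining a complement $\Gamma$ with $E$ as an lc place. By \eqref{e:lc}, its initial form defines a complement of $Y$, and $E'$ is an lc place of that complement. So $R''=\gr_{E'}\gr_ER$ is a finitely generated domain, and the initial form of $\gamma$ defines an slc pair on ${\rm Proj}\,R''$.

Lift to $R$ a finite set of homogeneous generators of $R''$, including $\gamma$ among the lifts. For $j\gg0$, the initial ideal of their relations for the weights $jE+E'$ is the iterated initial ideal. We obtain a test configuration of $X$ with central fibre ${\rm Proj}\,R''$. By inversion of adjunction and \eqref{e:lc}, its valuation $E''$ satisfies $A(E'')=E''(\gamma)/N$. For each of $E,E',E''$, the number $A-S_v$ is therefore the weight of $\gamma$ divided by $N$, minus the mean weight on $R''$. Hence
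\[ 0\le\beta_v(E'')=j\beta_v(E)+\beta_v(E')=\beta_v(E').\qedhere \]
\end{proof}

Call a $T$-stable subspace $V\subset R_{N_n}$ a \emph{system} if $(X,\mathfrak b(V)^{1/N_n})$ is lc. The lc places of a system are $T$-invariant, and they are lc places of a complement. On a log resolution they are the integral points of finitely many open simplicial cones of monomial valuations. Conversely, a $T$-invariant lc place $E$ of a complement is an lc place of the system $\{s\mid E(s)\ge N_nA(E)\}$.

Let $(X,T)$ be fixed, or let it vary in a smooth family of finite type. The pairs $(X,V)$ then form a constructible family. We cover it by finitely many smooth irreducible varieties $B$, over each of which there is a fibrewise log resolution whose strata have irreducible fibres. An lc place in one fibre then determines an lc place $E_b$, with the same monomial weights, for every $b\in B$.

\begin{lemma}\label{l:transport}
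The functional $\beta(E_b)$ does not depend on $b\in B$.
\end{lemma}
\begin{proof}
The number $A(E_b)$ is constant. So is $\int_0^\infty\Vol_1(-K-tE_b)\,dt$, by \cite[\S4]{BLX}, which rests on \cite{HMX13}. By semicontinuity, all the dimensions of the spaces $\{s\in R_u\mid E_b(s)\ge a\}$ are minimal at a very general $b$. Hence the same holds for $\int_0^\infty\Vol_v(-K-tE_b)\,dt$, for every $v>0$. Apply this to $v$ and to $C-v$, with $C>\max v$.
\end{proof}

\section{Good faces and a rank estimate}\label{s:rank}

In this section we fix a system on $X$, one of its open cones $\sigma$ of lc places, and a sequence of critical divisors $E_k\in\sigma$. Let $Y_k$ be the central fibres.

\subsection{The limit ring}
The cone $\sigma$ corresponds to a stratum $W$ of a log resolution, with local equations $z_1,\dots,z_q$. The valuation $E_k$ is monomial, with weights $\lambda_k\in\Z^q_{>0}$. Choose a coefficient field and a trivialization of $-K_X$ at the generic point of $W$. Then each $R_u$ embeds in $\C(W)[[z]]$. Let $\ini_k(s)$ be the part of $s$ of lowest $\lambda_k$-weight, and put
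\[ R^k_u:={\rm span}\{\ini_k(s)\mid s\in R_u\}\subset\LL:=\C(W)(z). \]
Then $R^k=\bigoplus_uR^k_u\cong\gr_{E_k}R$ is the anticanonical ring of $Y_k$.

Passing to a subsequence, we may assume that the sign of $\langle\lambda_k,a\rangle$ is eventually constant for each $a\in\Z^q$. These signs define a total preorder on $\Z^q$, and hence a monomial valuation of $\C(X)$, possibly of higher rank. It has initial forms $\ini_\infty$ and a graded ring $R^\infty$, which need not be finitely generated. We record two properties.

\begin{itemize}
\item[(L1)] For fixed $s$, $u$, $m$ and all $k\gg0$, we have $\ini_k(s)=\ini_\infty(s)$ and $R^k_u=R^\infty_u$, and the space $\{\gamma\in R_m\mid E_k(\gamma)\ge mA(E_k)\}$ is independent of $k$.
\item[(L2)] For rational $u\in\Pi$, the field of ratios of elements of $R^\infty_{mu}$, $m>0$, has the same transcendence degree as the corresponding field for $R$.
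\end{itemize}
For (L1), note that the support of a power series has finitely many minimal elements and that $A(E_k)$ is linear in $\lambda_k$; then use a basis whose $\ini_\infty$ are linearly independent. Property (L2) holds because a monomial valuation is Abhyankar, and so is its restriction to any subfield.

\subsection{Good faces}
For a face $F$ of $\Pol$, including $\Pol$ itself, put
\[ \alpha_F(Y_k):=\inf\big\{\lct\big(Y_k;\tfrac1m\dv s\big)\ \big|\ 0\ne s\in R^k_{mx},\ x\in F\big\}. \]
By semicontinuity of the lc threshold, $\alpha_\Pol(Y_k)$ is the usual $\alpha$-invariant. We pass to a subsequence such that, for each $F$, the numbers $\alpha_F(Y_k)$ either tend to $0$ or are bounded away from $0$. In the second case we call $F$ \emph{good}. Faces of good faces are good.

\begin{lemma}\label{l:good}
Let $F$ be good, $x\in F$ and $0\ne g\in R_{mx}$. There is a complement $\Gamma$ of $X$ whose support contains $\dv(g)$, and which has $E_k$ as an lc place for all $k\gg0$.
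\end{lemma}
\begin{proof}
Put $D=\frac1m\dv(g)$, and fix a rational $0<\varepsilon<\min(1,\inf_k\alpha_F(Y_k))$. The divisor $E_k$ degenerates $(X,\varepsilon D)$ to the klt pair $(Y_k,\frac\varepsilon m\dv\ini_kg)$. By inversion of adjunction and Theorem~\ref{thm:compl}, $E_k$ is an lc place of a complement $\frac1N\dv(\gamma_k)\ge\varepsilon D$, where $\gamma_k\in R_N$ and $N$ is independent of $k$. By (L1), a single $\gamma_{k_0}$ serves for all $k\ge k_0$.
\end{proof}

\subsection{No rank is lost over a good face}
Fix a good face $F\ne\Pol$, and a rational point $y$ in the relative interior of the cone over $F$. Let $\K\subset\LL$ be the field of ratios of elements of $R^\infty_{my}$, $m>0$. For a subspace $V\subset\LL$, write $\rk V$ for the dimension of its $\K$-span.

Lemma~\ref{l:volume} provides integers $e+f=d$, constants $h,\rho>0$, and an interior point $u_1\in\Pi$, such that $\dim R_{my}\sim hm^e$ and
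\begin{equation}\label{e:rho}
\rho_j:=\lim_{m\to\infty}\frac{\dim R_{my+ju_1}}{\dim R_{my}}\sim\rho j^f\quad(j\to\infty),\qquad \vol(y+tu_1)\sim h\rho t^f\quad(t\to0).
\end{equation}
By (L2), $\K$ has transcendence degree $e$. In the next two proofs we replace $y$ and $u_1$ by multiples, so that they are integral, $R_y$ and $R_{u_1}$ are non-zero, and the ratios of elements of $R_y^\infty$ generate $\K$. This does not affect the statement of Proposition~\ref{p:key}.

\begin{prop}\label{p:rank}
For each $j\ge0$ we have $\rk R^\infty_{my+ju_1}=\rho_j$ for $m\gg0$.
\end{prop}
\begin{proof}
The rank is non-decreasing in $m$. Multiplying $\K$-independent elements by $R^\infty_{m'y}$ and letting $m'\to\infty$, we see that it is at most $\rho_j$. We must prove the opposite inequality.

Choose a basis $g_0,\dots,g_L$ of $R_y$ whose initial forms are a basis of $R^\infty_y$. These generate a graded domain $\sB\subset R^\infty$ of dimension $e+1$. We may assume that the first $e+1$ of them are algebraically independent in $\sB$. After discarding finitely many $k$, we have $\ini_kg_i=\ini_\infty g_i$ for all $i$ and $k$. So $\sB\subset R^k$, and the ideal of relations of $\sB$ is homogeneous for each of the weight vectors $(E_k(g_i))_i$.

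\smallskip
\emph{Step 1. Choice of a complement.}
For a valuation $w$ and a homogeneous polynomial $p$ in $e+1$ variables, let $\wt_w(p)$ be the least value of $w$ on the monomials of $p(g):=p(g_0,\dots,g_e)$. Then $w(p(g))\ge\wt_w(p)$. Call $w$ \emph{free} if equality holds for all $p$. This means that the initial forms of $g_0,\dots,g_e$ are algebraically independent. The $E_k$ and the trivial valuation are free.

Let $\Gamma_1$ be given by Lemma~\ref{l:good} for $g_0\cdots g_L$. Its lc places are monomial along finitely many strata. Hence only finitely many tuples of initial forms of $g_0,\dots,g_e$ occur for them. For each dependent tuple, choose a relation with the fewest monomials. Such a relation is homogeneous for every grading in which the members of the tuple are homogeneous. We obtain polynomials $p_1,\dots,p_c$ such that every non-free lc place $w$ of $\Gamma_1$ satisfies $w(p_i(g))>\wt_w(p_i)$ for some $i$.

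Let $\Gamma_2$ be given by Lemma~\ref{l:good} for $\prod_ip_i(g)\ne0$, and put $\Gamma=\frac12(\Gamma_1+\Gamma_2)$. Every lc place of $\Gamma$ is one of $\Gamma_1$. After discarding finitely many $k$, all $E_k$ are lc places of $\Gamma$.

\smallskip
\emph{Step 2. For every finite set $J\neq\emptyset$ of indices, $G^J$ is a torsion-free $\sB$-module.}
Send the generators of $\sB$ to the classes of the $g_i$ in multidegrees $(E_k(g_i))_{k\in J}$. A multihomogeneous relation of $\sB$, evaluated on the $g_i$, has $E_k$-order greater than its weight. So it maps to zero, and we get a graded homomorphism $\sB\to G^J$. As $G^J$ is reduced, it suffices to show that $\sB\to G^J/\mathfrak p$ is injective for each minimal prime $\mathfrak p$.

Suppose it is not. Then the image has dimension at most $e$, so some multihomogeneous polynomial $p\ne0$ in the first $e+1$ generators maps into $\mathfrak p$. Take $w$ and $\tilde w$ from Lemma~\ref{l:multi}. We have $\tilde w(g_i)=\sum_{k\in J}E_k(g_i)$, and therefore $\tilde w(p(g))>\wt_{\tilde w}(p)$. Thus $w$ is not free. By Step 1, for some $i$,
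\[ \tilde w(p_i(g))>\wt_{\tilde w}(p_i)\ge\sum_{k\in J}\wt_{E_k}(p_i)=\sum_{k\in J}E_k(p_i(g))=\tilde w(p_i(g)). \]
The last equality holds because $\dv p_i(g)$ is supported in $\Gamma$. This is a contradiction.

\smallskip
\emph{Step 3. The module $M^J:=\bigoplus_{m\ge0}G^J_{my+ju_1}$ satisfies $\rho_j\le{\rm rank}_\sB M^J\le C$, with $C$ independent of $J$.}
The Hilbert function of $M^J$ is asymptotic to $\rho_jhm^e$, and that of $\sB$ grows like $m^e$. This gives the upper bound.

The module $M^J$ is finite over $\sB'=\bigoplus_mG^J_{my}$. Filter it so that the quotients are shifts of rings $\sB'/\mathfrak q$, with $\mathfrak q$ a homogeneous prime. A quotient of dimension less than $e+1$ contributes $o(m^e)$ to the Hilbert function. A quotient of dimension $e+1$ contributes at most $(h+o(1))m^e$, so there are at least $\rho_j$ of these. For each of them $\mathfrak q$ is minimal in $\sB'$, hence contracted from a minimal prime of $G^J$. By Step 2, $\mathfrak q\cap\sB=0$, so this quotient has positive rank over $\sB$.

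\smallskip
\emph{Step 4. The modules $M^J$ stabilize.}
Let $\Sigma^J\subset\Z\times\Z^J$ be the set of degrees $(m,a)$ occurring in $M^J$. Let $\Lambda^J$ be the group generated by the degrees of the $g_i$. Non-zero homogeneous elements whose degrees lie in distinct cosets of $\Lambda^J$ are $\sB$-independent, by Step 2. So $\Sigma^J$ meets at most $C$ cosets. Also, $\Lambda^J$ has rank at most $L+1$.

For $J\subset J'$ the projections $\Lambda^{J'}\to\Lambda^J$ and $\Sigma^{J'}\to\Sigma^J$ are surjective, the latter because adapted bases exist. So the number of cosets and the rank are both non-decreasing in $J$. Choose $J$ maximizing both. For any $J'\supset J$, the map $\Lambda^{J'}\to\Lambda^J$ is then an isomorphism, and the cosets correspond bijectively. Consequently
\begin{equation}\label{e:stable}
\Sigma^{J'}\to\Sigma^J\quad\text{is bijective.}
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
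Choose $m_0$ such that the part of $M^J$ of degree $m_0$ contains $\rho_j$ independent elements. Put $u=m_0y+ju_1$. Take $k$ with $R^k_u=R^\infty_u$, and put $J'=J\cup\{k\}$. From a $J'$-adapted basis of $R_u$, select $s_1,\dots,s_{\rho_j}$ whose classes in $M^J$ are $\sB$-independent. We claim that the $\ini_k(s_i)$ are $\K$-independent.

Otherwise there is a non-trivial relation $\sum c_i\ini_k(s_i)=0$, with $c_i\in\sB$, whose terms have the same degree and the same $E_k$-weight $\mu$. Split the $c_i$ into their non-zero $\Z^{J'}$-homogeneous components, and lift these to multihomogeneous polynomials in $g_0,\dots,g_L$. We get a sum of terms of the form $p(g_0,\dots,g_L)s_i$, and this sum has $E_k$-order greater than $\mu$. Each term lies in $R^{\ge a}$, where $a\in\Z^{J'}$ is its multidegree and $a_k=\mu$.

Choose a multidegree $a$ which is minimal among these for the product order, and let $s$ be the sum of the terms of multidegree $a$. Expand in a $J'$-adapted basis. In the full sum, the basis vectors of multidegree $a$ have coefficient zero. Only $s$ contributes to these coefficients, so the class of $s$ in $M^{J'}$ vanishes. Each term of $s$ has non-zero class by Step 2, so its degree belongs to $\Sigma^{J'}$. By \eqref{e:stable}, the basis vectors of multidegree $a$ are exactly those whose multidegree projects to $a|_J$. Hence the class of $s$ in $M^J$ vanishes too. This is a non-trivial $\sB$-relation between the classes of the $s_i$, a contradiction.
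\end{proof}

We now make this estimate uniform in all directions transverse to $F$, including those close to other faces.

\begin{prop}\label{p:key}
For every $\theta>0$ there are an interior point $u_*\in\Pi$ and an index $k_0$ with the following property. If $k\ge k_0$, and $u\le y+u_*$ is a rational interior point of $\Pi$, then
\[ \rk R^k_{mu}\ge(1-\theta)\,h^{-1}\vol(u)\,m^f\qquad\text{for }m\gg0. \]
\end{prop}
\begin{proof}
Let $\K'\subset\LL$ be the field of ratios of elements of $R^\infty$ of equal degree in $\Z\times\Z^r$. We first check that $\K$ is algebraically closed in $\K'$. If $\phi\in\K'$ is algebraic over $\K$, then for some $0\ne c\in R^\infty_{my}$ the element $c\phi$ is integral over $R^k$, for all $k\gg0$. Since $R^k$ is normal, $c\phi\in R^k_{my}=R^\infty_{my}$, and so $\phi\in\K$. Thus $\K'\otimes_\K\overline\K$ is a field.

Fix non-zero $c_0\in R^\infty_y$ and $c_1\in R^\infty_{u_1}$. Let $V_j\subset\K'$ be the $\K$-span of $c_0^{-m}c_1^{-j}R^\infty_{my+ju_1}$ for $m\gg0$. Then $V_iV_j\subset V_{i+j}$, and $\dim_\K V_j\sim\rho j^f$ by Proposition~\ref{p:rank}. By (L2), the $V_j$ generate a field of transcendence degree at least $f$ over $\K$. Fix a small rational $\varepsilon>0$ and apply Lemma~\ref{l:fujita} over $\overline\K$. We find $u_2=m_0y+ju_1$, with $j>0$, such that $U=R^\infty_{u_2}$ satisfies
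\[ \rk U^i\ge(1-\varepsilon)\rho\,(ji)^f\qquad\text{for }i\gg0. \]
By \eqref{e:rho}, there is a rational $t>0$ with
\[ \vol\big(y+(1+\varepsilon)tu_2\big)\le(1+\varepsilon)^{f+1}h\rho\,(jt)^f. \]
Put $u_*=\varepsilon tu_2$, and take $k_0$ such that $R^k_{u_2}=U$ for $k\ge k_0$.

Let $u\le y+u_*$ and $V=R^k_{mu}$. Then $V\cdot U^{mt}\subset R^k_{m(u+tu_2)}$, and $u+tu_2\le y+(1+\varepsilon)tu_2$. Lemma~\ref{l:product} gives
\[ \frac{\dim V}{\rk V}\le\frac{\dim(V\cdot U^{mt})}{\rk U^{mt}}\le\Big(\frac{(1+\varepsilon)^{f+1}}{1-\varepsilon}+o(1)\Big)hm^e. \]
This proves the claim if $\varepsilon$ is small enough.
\end{proof}

\section{Uniform boundedness: Proof of Theorem~\ref{thm:bounded}}\label{s:bounded}

\subsection{Vanishing orders near the good faces}
We keep the setting of Section~\ref{s:rank}, and assume that $\alpha(Y_k)\to0$. Then the union $\cG$ of the good faces is a possibly empty subset of $\partial\Pol$.

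Take the barycentric subdivision of the triangulation in Lemma~\ref{l:volume}. Denote its vertices by $x_i$, and the barycentric coordinates by $t_i(x)$. Put
\[ \chi(x):=\sum_{x_i\notin\cG}t_i(x). \]
This function is affine on each simplex, and its zero set is exactly $\cG$.

Say that a $T$-invariant divisor $E'$ over $Y_k$ is \emph{$N$-fixed} if $E'(s)\ge mA(E')$ for all $s\in R^k_m$ with $m\le N$. We always take $N\ge m_1$, where $m_1$ is such that $R_{m_1x}\ne0$ for all vertices $x$ of $\Pol$. Products of sections from these spaces realize every rational direction in $\Pi$. So $\varphi^+_{E'}\ge0$ for $N$-fixed $E'$.

\begin{prop}\label{p:lipschitz}
For every $\eta>0$ there are $N$, $C$ and $k_0$ such that, for $k\ge k_0$ and every $N$-fixed divisor $E'$ over $Y_k$,
\begin{equation}\label{e:lip}
\varphi^-_{E'}\ge-\eta\,\varphi^+_{E'}-C\chi A(E')
\end{equation}
on the interior of $\Pol$.
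\end{prop}
\begin{proof}
We drop the subscript $E'$, and it suffices to consider rational points. By compactness it is enough to prove the assertion, for every $\eta$, near each point $x_0\in\Pol$. We use descending induction on the dimension of the face $F$ which contains $x_0$ in its relative interior. If $F$ is not good, then $\chi(x_0)>0$, and the claim follows from $\varphi^-\ge-A(E')$. So assume that $F$ is good.

\smallskip
\emph{Choice of constants.}
Fix rational numbers $0<\kappa\le\min(\eta/4,1/2)$ and $0<\theta<1$ with
\begin{equation}\label{e:theta}
(1-\theta)^{2d+2}(1+\theta)^{-d}>1-\kappa^d.
\end{equation}
Choose a compact neighbourhood $\mathcal N$ of $x_0$ in the relative interior of $F$, and a rational $y$ in the relative interior of the cone over $F$, such that $y\le y'\le(1+\theta)y$ for all $y'\in\mathcal N$. Let $u_*$ be given by Proposition~\ref{p:key}. Fix a rational $0<\delta\le\theta$ such that $\delta x\le u_*$ for all $x\in\Pol$. By (L2) and Lemma~\ref{l:fujita}, there is $m_2$ such that $U=R^\infty_{m_2y}$ satisfies
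\begin{equation}\label{e:base}
\dim U^i\ge(1-\theta)h\,(m_2i)^e\qquad\text{for }i\gg0.
\end{equation}
We take $N$ at least the degree of $m_2y$, and $k$ so large that $U=R^k_{m_2y}$ and Proposition~\ref{p:key} applies.

Let $x$ be a rational interior point of $\Pol$ close to $x_0$. In a simplex containing $x$, write $x=(1-t\delta)y'+t\delta y''$, where $y'$ is a convex combination of the vertices in $F$, and $y''$ of the remaining vertices. If $x$ is close enough to $x_0$, then $y'\in\mathcal N$ and $0<t\le\theta$. Put
\[ x'=(1-\delta)y'+\delta y'',\qquad\text{so that}\qquad x=(1-t)y'+tx',\quad\chi(x)=t\chi(x'). \]
The points $x'$ range in a compact set, covered by the relative interiors of faces strictly containing $F$. By induction, after enlarging $N$ and $k_0$, there is $C$ with
\begin{equation}\label{e:induct}
\varphi^-(x')\ge-\tfrac\eta4\varphi^+(x')-C\chi(x')A(E').
\end{equation}

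\smallskip
\emph{Most sections of weight $x$ come from $x'$.}
Let $s_0\in R^k_{m(1-t)(y'-y)}$ be a non-zero product of sections of degree $m_1$. Consider
\[ H_m:=s_0\cdot U^{m(1-t)/m_2}\cdot R^k_{mtx'}\subset R^k_{mx}. \]
Since $E'$ is $N$-fixed, every $s\in H_m$ satisfies
\begin{equation}\label{e:order}
E'(s)/m-A(E')\ge t\varphi^-(x').
\end{equation}
Each power of $U$ lies in a single $\K$-line. Hence $\dim H_m\ge\dim U^{m(1-t)/m_2}\cdot\rk R^k_{mtx'}$. We have $x'\le(1+\theta)(y+u_*)$. Applying Proposition~\ref{p:key} to $x'/(1+\theta)$ and using \eqref{e:base}, we obtain
\[ \dim H_m\ge(1-\theta)^{d+2}(1+\theta)^{-d}\,t^f\vol(x')\,m^d\qquad\text{for }m\gg0. \]
By Lemma~\ref{l:volume}, the polynomial $\vol$ has non-negative coefficients, and each of its monomials has degree at least $f$ in the coordinates of the vertices outside $F$. Comparing monomials gives $\vol(x)\le(1-\delta)^{-d}t^f\vol(x')$. By \eqref{e:theta}, it follows that
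\begin{equation}\label{e:most}
\liminf_m\frac{\dim H_m}{\dim R_{mx}}>1-\kappa^d.
\end{equation}

\smallskip
\emph{Conclusion.}
Let $0\ne s_1\in R^k_{m'x}$. The subspace $s_1^{(1-\kappa)m/m'}R^k_{\kappa mx}$ of $R^k_{mx}$ has asymptotic density $\kappa^d$. By \eqref{e:most}, it meets $H_m$ non-trivially for large $m$. Apply \eqref{e:order} to a non-zero element of the intersection, and take the infimum over $s_1$. This gives
\[ (1-\kappa)\varphi^-(x)+\kappa\varphi^+(x)\ge t\varphi^-(x'). \]
As $\varphi^+$ is concave and non-negative, $t\varphi^+(x')\le\varphi^+(x)$. So \eqref{e:induct} yields
\[ (1-\kappa)\varphi^-(x)\ge-\big(\kappa+\tfrac\eta4\big)\varphi^+(x)-C\chi(x)A(E'). \]
This implies \eqref{e:lip}, with the constant $2C$.
\end{proof}

\subsection{The bound on the $\alpha$-invariant}

\begin{prop}\label{p:alpha}
Let $\sigma$ be an open cone of lc places of a system on $X$. The central fibres of the critical divisors in $\sigma$ have $\alpha$-invariants bounded away from $0$.
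\end{prop}
\begin{proof}
Otherwise we are in the situation above, with $E_k$ critical for weights $v_k$. Put
\[ \nu_{k,i}:=\int_\Pol t_i\,v_k\,d\mu_{\rm DH}>0. \]
Passing to a subsequence, there is a vertex $x_{i_0}\notin\cG$ which maximizes $\nu_{k,i}$ among the vertices outside $\cG$, for all $k$. Then $\int_\Pol\chi v_k\,d\mu_{\rm DH}\le C_1\nu_{k,i_0}$. Here and below, the constants $C_j$ are independent of $k$. The face $F$ containing $x_{i_0}$ in its relative interior is not good.

Apply Proposition~\ref{p:lipschitz} with $\eta=1/(2d)$, and put $N'=N!\,N_n$. For $k\ge k_0$, let $\Gamma_k$ be the $N'$-complement of $Y_k$ given by a general member of $|-N'K_{Y_k}|$. Let $E'$ be any lc place of $\Gamma_k$. As $N'\ge2$, it is an lc place of the base ideal. So $E'$ is $N$-fixed, and $\beta_{v_k}(E')\ge0$ by Lemma~\ref{l:critical}. Lemma~\ref{l:slice} and \eqref{e:lip} give
\[ \int_\Pol\varphi^+_{E'}\,v_k\,d\mu_{\rm DH}\le2dC\,A(E')\int_\Pol\chi\,v_k\,d\mu_{\rm DH}\le C_2\,\nu_{k,i_0}A(E'). \]
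Since $\varphi^+_{E'}$ is concave and non-negative, $\varphi^+_{E'}\ge t_{i_0}\varphi^+_{E'}(x_{i_0})$. The left hand side is therefore at least $\nu_{k,i_0}\varphi^+_{E'}(x_{i_0})$. The factor $\nu_{k,i_0}$ cancels, and we get $\varphi^+_{E'}(x_{i_0})\le C_2A(E')$. As $x_{i_0}$ is interior to $F$, concavity gives $\varphi^+_{E'}\le C_3A(E')$ at all rational points of $F$.

Thus every divisor $D=\frac1m\dv(s)$, with $s\in R^k_{mx}$ and $x\in F$, satisfies $E'(D)\le(C_3+1)A(E')$ for all lc places $E'$ of $\Gamma_k$. By Lemma~\ref{l:gap}, $\alpha_F(Y_k)$ is bounded away from $0$. So $F$ is good, a contradiction.
\end{proof}

\begin{cor}\label{c:cones}
For $\sigma$ as above, there are an integer $m_0$ and finitely many relatively open rational polyhedral cones $\tau\subset\sigma$, covering the critical divisors in $\sigma$, with the following properties.
\begin{enumerate}
\item For each $\tau$ there is an eigenbasis of $R_{m_0}$ whose initial forms are the same for all $E\in\tau$ and generate $\bigoplus_j\gr_ER_{jm_0}$.
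\item The map $E\mapsto\beta(E)$ is linear on each $\tau$.
\end{enumerate}
\end{cor}
\begin{proof}
The central fibres in Proposition~\ref{p:alpha} are klt Fano varieties with fixed volume and $\alpha$-invariant bounded below. They form a bounded family by \cite{Jiang}. So there is $m_0$ such that $\bigoplus_j\gr_ER_{jm_0}$ is generated in degree $m_0$ for all critical $E\in\sigma$.

For any finite dimensional space $V$ of sections, $\sigma$ is a finite union of relatively open rational cones, on each of which some basis of $V$ has constant, linearly independent initial forms. Indeed, on a cone of the normal fan of the Newton polyhedron of $V$, the terms of lowest possible weight define a fixed non-zero linear map on $V$. One continues inductively with its kernel.

Apply this to the weight spaces of $R_{m_0}$, and keep the cones $\tau$ which contain a critical divisor. The algebra generated by the initial forms then has the Hilbert function of $\bigoplus_jR_{jm_0}$. So it equals $\bigoplus_j\gr_ER_{jm_0}$ for every $E\in\tau$, proving (1). Consequently a fixed set of monomials in the basis is an adapted eigenbasis of $R_{jm_0}$ for all $E\in\tau$. Their orders are linear in $E$, and so is $A(E)$. This proves (2).
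\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $B$ be one of the varieties which parametrize the systems on $X$. By Lemma~\ref{l:transport}, whether $E_b$ is critical does not depend on $b\in B$. Apply Corollary~\ref{c:cones} at a point $b$ which is generic over a countable field of definition of the family. The finitely many bases in (1) spread out over a variety dominating $B$. After shrinking that variety, their Newton polyhedra are constant. By generic flatness, so are the Hilbert functions of the algebras generated by their initial forms. Hence one integer $m_0$ works for all critical $E_b$, with $b$ in a dense open subset of $B$.

By Noetherian induction, there is $m_0$ such that $\bigoplus_j\gr_ER_{jm_0}$ is generated in degree $m_0$ for every critical $E$ over $X$. The central fibres are then subvarieties of a fixed projective space, with a fixed Hilbert polynomial.
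\end{proof}

\section{Polyhedrality: Proofs of Theorems~\ref{thm:main} and \ref{thm:dim}}\label{s:poly}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose one system in each of the parameter varieties $B$, and apply Corollary~\ref{c:cones} to its cones of lc places. Extend $\beta$ linearly to the closure of each $\tau$, and evaluate it on generators. We obtain finitely many continuous linear functionals $\psi_i$ on $C^0(\Pol)$. They are non-negative on $\cS^{ss}(X)$. By Lemma~\ref{l:transport}, $\beta(E)$ is a non-negative combination of them for every critical $E$. Put
\[ \mathcal C:=\{v\in\cF(X)\mid\psi_i(v)\ge0\ \forall i\}\supset\cS^{ss}(X)\supset\cS(X). \]

Fix $v_0\in\cS(X)$. Let $v\in\mathcal C\setminus\cS(X)$, and put $v_t=(1-t)v_0+tv$. Since $\cS(X)$ is open \cite[Theorem 1.1]{ALL}, there is a least $t\in(0,1]$ with $v_t\notin\cS(X)$. By continuity, $v_t\in\cS^{ss}(X)$. Theorem~\ref{thm:YTD} gives a special $E$ with
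\[ \beta_{v_t}(E)=0<\beta_{v_0}(E). \]
This $E$ is critical, so $\beta(E)\ge0$ on $\mathcal C$. It follows that $t=1$, and that the segment leaves $\mathcal C$ immediately after $v$. We conclude that $\mathcal C=\cS^{ss}(X)$, and that $\cS(X)$ is the interior of $\mathcal C$ in $\cF(X)$.

Discard redundant functionals, leaving $\psi_1,\dots,\psi_l$. Then $\cS(X)=\{v\in\cF(X)\mid\psi_i(v)>0\ \forall i\}$. For each $i$ there is a weight in $\cF(X)$ at which $\psi_i$ vanishes and the other functionals are positive. Theorem~\ref{thm:YTD} gives a non-product special test configuration $\cX_i$ whose Futaki invariant vanishes at that weight. Near it, $v\mapsto{\rm Fut}_v(\cX_i)$ is non-negative on the half-space $\psi_i\ge0$, and this functional is positive at $v_0$. So it is a positive multiple of $\psi_i$ on $\cF(X)$.

Finally, since $\cX_i$ is not a product, $T\times\C^*$ acts on its central fibre with finite kernel. The Duistermaat--Heckman density of this action is piecewise polynomial of degree at most $d-1$, as in Lemma~\ref{l:volume}. The function $b_i$ is obtained by multiplying this density by an affine function and integrating out the last variable. So it is piecewise polynomial of degree at most $d+1$. \qed

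\begin{rem}\label{r:many}
The number $l$ is unbounded. The quadric threefold $Q$ is K\"ahler--Einstein, and $\cS(Q)\ne\cF(Q)$ by \cite{Del24}. So there are $v_*\in\cF(Q)$ in the closure of $\cS(Q)$, and a special $E$, with $\beta_{v_*}(E)=0<\beta_1(E)$. On $X=Q^p$, the $p$ pull-backs of $E$ define functionals which are linearly independent on $\cF(X)$, as one sees using product weights. They are non-negative on $\mathcal C$ and vanish at $v_*^{\otimes p}\in\mathcal C$. Hence, on $\cF(X)$, they lie in the span of $\psi_1,\dots,\psi_l$, and $l\ge p$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:dim}}
Smooth Fano $n$-folds are bounded \cite{KMM}. Embed them by a fixed multiple of $-K_X$, so that $T$ acts diagonally. Then $T$ is the identity component of the stabilizer of $X$ in the diagonal torus, and only finitely many stabilizers occur on a Hilbert scheme. So the pairs $(X,T)$ lie in finitely many connected smooth families. In each of them, $\Pol_X$ and $\cF(X)$ are constant.

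Apply Lemma~\ref{l:transport} to such a family. Each of the finitely many varieties $B$ determines a set of functionals $\beta(E_b)$. The set of all $\beta(E)$, with $E$ an lc place of a system on $X$, is the union of these sets over those $B$ in which $X$ occurs. There are finitely many possibilities for this union. By Theorem~\ref{thm:main}, $\cS(X)$ is either empty or the interior of the subset of $\cF(X)$ on which all these functionals are non-negative. \qed

\subsection{Transversal K\"ahler--Ricci solitons: Proof of Corollary~\ref{cor:sasaki}}
Put $\ell_\xi(x)=1+\langle\xi,x\rangle$. By \cite[\S4]{ALL}, for each $\xi\in\mathring\Pol^*_X$ there is a unique $\zeta$ such that
\[ v_{\xi,\zeta}:=\ell_\xi^{-(n+2)}\exp\big(\langle\zeta,x\rangle/\ell_\xi\big)\in\cF(X), \]
and the transversal soliton exists if and only if $v_{\xi,\zeta}\in\cS(X)$. We may assume $\cS(X)\neq\emptyset$. By Theorem~\ref{thm:main}, these requirements amount to finitely many sign conditions on sums of integrals $\int_\Delta b\,v_{\xi,\zeta}\,dx$. Here $\Delta$ is a simplex and $b$ is a polynomial of degree at most $d+1$.

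Substitute $y=x/\ell_\xi(x)$. Then $dy=\ell_\xi^{-(r+1)}dx$ and $\ell_\xi^{-1}=1-\langle\xi,y\rangle$, so $b\,\ell_\xi^{-(d+1)}$ is a polynomial in $(y,\xi)$. Since $n+2=(r+1)+(d+1)$, each integral becomes that of a polynomial times $e^{\langle\zeta,y\rangle}$, over a simplex whose vertices are rational functions of $\xi$. By the Hermite--Genocchi formula, it is a combination of divided differences of the exponential function, with semi-algebraic nodes and coefficients. It is therefore definable in the real exponential field. This structure is o-minimal \cite{Wil}, so definable sets have finitely many connected components. \qed

\appendix
\section{Counting sections}\label{a:count}

\begin{lemma}\label{l:volume}
There is a rational triangulation of $\Pol$, with vertices $x_i$, and for each face $F$ there are integers $e,f\ge0$ with $e+f=d$, such that the following hold.
\begin{enumerate}
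\item On the cone over each simplex, $\vol(\sum t_ix_i)$ is a homogeneous polynomial of degree $d$ with non-negative coefficients. Each monomial has degree at most $e$ in the variables $t_i$ with $x_i\in F$. The same is true for any rational subdivision.
\item If $y$ is a rational point in the relative interior of the cone over $F$, then $\dim R_{my}\sim hm^e$ with $h>0$. There is a rational interior point $u_1\in\Pi$ such that, after replacing $y$ and $u_1$ by multiples, \eqref{e:rho} holds with integers $\rho_j$ and with $\rho>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{AH}, there are a normal projective variety $Z$ of dimension $d$ and semiample $\Q$-divisors $L_u$ on $Z$, for rational $u\in\Pi$, such that $R_{mu}=H^0(Z,mL_u)$. The divisor $L_u$ is big for interior $u$, and $u\mapsto L_u$ is linear on the cones of a rational fan. Triangulate this fan. Then $\vol(u)=L_u^d/d!$, and intersection numbers of nef divisors are non-negative.

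Let $e$ be the Iitaka dimension of $L_y$. It is the same for all $y$ as in (2), and it bounds the Iitaka dimension of $L_x$ for all $x\in F$. So a product of more than $e$ divisors $L_{x_i}$, with $x_i\in F$ in one simplex, is numerically zero. This proves (1).

For (2), take $u_1$ in the interior of a maximal cone containing $y$. Let $\pi$ be the fibration defined by $L_y$, with general fibre $Z'$. Then $\rho_j$ is the rank of $\pi_*\mathcal O(jL_{u_1})$, and $\rho=(L_{u_1}|_{Z'})^f/f!>0$. The lowest order term of $\vol(y+tu_1)$ is $t^fL_y^eL_{u_1}^f/(e!f!)=h\rho t^f$.
\end{proof}

The next statement is Fujita approximation, in the form due to Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KK}.

\begin{lemma}\label{l:fujita}
Let $V_j$, $j\ge1$, be finite dimensional subspaces of a finitely generated extension of an algebraically closed field, with $1\in V_1$ and $V_iV_j\subset V_{i+j}$. Suppose that they generate a field of transcendence degree at least $q$, and that $\dim V_j\sim cj^q$. Then for every $\varepsilon>0$ there is $j$ such that $\dim V_j^i\ge(1-\varepsilon)c\,(ij)^q$ for $i\gg0$.
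\end{lemma}
\begin{proof}
The growth condition forces the transcendence degree to be $q$. Take a valuation of the generated field with value group $\Z^q$ and trivial residue extension. The values of the $V_j$ form a graded semigroup which generates $\Z^{1+q}$ and has $\dim V_j$ elements in degree $j$. By \cite[\S1]{KK}, the growth condition implies that its convex body is compact, of volume $c$. The approximation theorem for such semigroups, proved there, gives the claim.
\end{proof}

The last lemma is a slope argument of Harder--Narasimhan type.

\begin{lemma}\label{l:product}
Let $\C\subset\K\subset\LL$ be fields, and let $U,V\subset\LL$ be non-zero finite dimensional $\C$-subspaces. If $\rk$ denotes the dimension of the $\K$-span, then
\[ \dim(V\cdot U)\ge\frac{\dim V}{\rk V}\,\rk U. \]
\end{lemma}
\begin{proof}
Choose $0\ne V'\subset V$ maximizing $\mu=\dim V'/\rk V'$. Let $\pi$ be any $\K$-linear map defined on $\LL$. The space $V'\cap\ker\pi$ has rank at most $\rk V'-\rk\pi(V')$, hence dimension at most $\mu$ times this number. So $\dim\pi(V')\ge\mu\rk\pi(V')$.

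Let $c_1,\dots,c_p$ be a basis of $U$, and put $H_i=V'c_1+\dots+V'c_i$. Take for $\pi$ multiplication by $c_i$, followed by the projection to $\LL/\K H_{i-1}$. We get $\dim H_i-\dim H_{i-1}\ge\mu(\rk H_i-\rk H_{i-1})$. Summing over $i$ gives $\dim(V'\cdot U)\ge\mu\rk(V'\cdot U)\ge\mu\rk U$.
\end{proof}

\end{document}
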